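# A short proof of the finitary Sinai theorem for nonsingular Bernoulli shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosloff and Soo proved that a nonsingular Bernoulli shift whose marginals converge to $p$ has finitary i.i.d. factors of entropy arbitrarily close to $H(p)$. We give a short proof, with no entropy estimates, of a stronger statement: $p^{\mathbb Z}$ itself is a finitary factor. After discarding letters of zero limiting probability, either the measure is equivalent to $p^{\mathbb Z}$ and the identity map works, or it is singular to $p^{\mathbb Z}$ and every i.i.d. process is a finitary factor. The second case also shows that the entropy upper bound stated by Kosloff and Soo needs an additional hypothesis. We locate the gap and prove a corrected bound.

## 1. Introduction

### Definitions

Alphabets are finite or countable and carry the discrete topology. We write $T$ for the left shift, $\sim$ for equivalence of measures, $\perp$ for mutual singularity, and $H$ for Shannon entropy. A set or function on $A^{\mathbb Z}$ is *local* if it depends on finitely many coordinates.

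A *nonsingular Bernoulli shift* is a product probability measure $\rho=\bigotimes_{i\in\mathbb Z}\rho_i$ on $A^{\mathbb Z}$ with $T_*\rho\sim\rho$. All the $\rho_i$ then have the same support, which we take to be $A$. We say that $\rho$ has *limit* $p$ if $p$ is a probability measure on $A$ and $\rho_i(c)\to p(c)$ for every $c\in A$ as $i\to+\infty$. The convergence then holds in total variation, by Scheffé's lemma. We assume nothing as $i\to-\infty$.

As in [KS24], $q^{\mathbb Z}$ is a *finitary factor* of $\rho$ if there is a measurable map $\phi$, defined $\rho$-almost everywhere, such that

- $\phi\circ T=T\circ\phi$;
- $\phi_*\rho\sim q^{\mathbb Z}$;
- each set $\{x:\phi(x)_0=c\}$ agrees, up to a $\rho$-null set, with an open set, that is, a countable union of cylinders.

Finitary factor maps can be composed, because they pull back null sets to null sets and open sets to sets that are open up to a null set.

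### Previous results

The stationary theorem is due to Keane and Smorodinsky [KeSm]; another proof is in [HHPR].

> **Keane–Smorodinsky theorem.** If $p,q$ are probability measures on finite sets and $H(q)<H(p)$, then $q^{\mathbb Z}$ is a finitary factor of $p^{\mathbb Z}$.

Kosloff and Soo [KS22] showed that a nonsingular Bernoulli shift satisfying the Doeblin condition $\inf_{i,c}\rho_i(c)>0$ has a finitary i.i.d. factor of some positive entropy. They then proved the following nonsingular Sinai theorem, which is the subject of this paper.

> **Kosloff–Soo theorem** [KS24, Theorem 1.6 and Corollary 1.7]. A nonsingular Bernoulli shift on a finite or countable alphabet, with $\rho_i\to p$ as $|i|\to\infty$, has finitary i.i.d. factors of entropy $H(p)-\varepsilon$ for every $\varepsilon\in(0,H(p))$. If $H(p)=\infty$, it has such factors of arbitrarily large finite entropy.

Their proof, the only one I know of, combines Ball's alternating intervals, the method of types, Sanov's theorem, Kakutani estimates on type classes, a matching controlled by a renewal argument, and the Keane–Smorodinsky theorem. They ask whether the entropy $H(p)$ can be attained.

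### What is new

**Theorem 1.** *If $\rho$ is a nonsingular Bernoulli shift with limit $p$, then $p^{\mathbb Z}$ is a finitary factor of $\rho$.*

This is a quick consequence of the next theorem.

**Theorem 2.** *Let $\rho$ be a nonsingular Bernoulli shift with limit $p$, where $p(c)>0$ for all $c\in A$. If $\rho\not\sim p^{\mathbb Z}$, then $q^{\mathbb Z}$ is a finitary factor of $\rho$ for every probability measure $q$ on a finite or countable set.*

*Proof of Theorem 1 from Theorem 2.* Replace every letter $c$ with $p(c)=0$ by one fixed letter of positive $p$-measure. This coordinatewise map takes $\rho$ to a nonsingular Bernoulli shift with the same limit, so we may assume that $p>0$ on $A$. If $\rho\sim p^{\mathbb Z}$, use the identity map. Otherwise apply Theorem 2 with $q=p$. ∎

Theorem 1 attains the entropy $H(p)$, which answers the question above. The Kosloff–Soo theorem follows, with any prescribed target.

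**Corollary 3.** *If $\rho$ is a nonsingular Bernoulli shift with limit $p$, and $q$ is a probability measure on a finite set with $H(q)<H(p)\le\infty$, then $q^{\mathbb Z}$ is a finitary factor of $\rho$.*

*Proof.* Pass to $p^{\mathbb Z}$ by Theorem 1. If the alphabet is infinite, merge all but finitely many letters into one, keeping enough letters that the entropy still exceeds $H(q)$. Then apply the Keane–Smorodinsky theorem. ∎

The Keane–Smorodinsky theorem is used only here, to lower the entropy of an i.i.d. factor that has already been constructed. The proof of Theorem 2 uses Kakutani's theorem, the strong law of large numbers and the Borel–Cantelli lemma.

Theorem 2 contradicts the upper bound $H(q)\le H(p)$ stated in [KS24, Theorem 1.4]. Section 4 explains the discrepancy.

### The idea, and credit

The input contains a positive density of essentially fair coins. If $\rho\perp p^{\mathbb Z}$, there are local events that are almost certain under $\rho$ but very rare under $p^{\mathbb Z}$. The frequency of a local event along a $\rho$-typical sequence is its probability under $p^{\mathbb Z}$. We can therefore afford to give one coin to every site at which such an event occurs. Using a sequence of these events, we give every site infinitely many coins.

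The coins come from von Neumann's trick [vN], adapted to nonsingular shifts in [KS22]. The matching is Meshalkin's [M], in the first-passage form used in [HP] and [KS22]. Both ingredients are proved below. The principle that the absence of an invariant probability measure makes a space compressible goes back to Hopf [H]. The new step is to obtain the compression from singularity, using local events that do not depend on the values of the coins.

## 2. Two standard facts

For probability measures $\alpha,\beta$ on a countable set, put
$$d(\alpha,\beta)^2=\sum_c\Big(\sqrt{\alpha(c)}-\sqrt{\beta(c)}\Big)^2 .$$

> **Kakutani's theorem** [K]. Suppose $\alpha_i\sim\beta_i$ for every $i$ in a countable index set. Then $\bigotimes\alpha_i$ and $\bigotimes\beta_i$ are equivalent if $\sum_i d(\alpha_i,\beta_i)^2<\infty$, and mutually singular otherwise.

In particular, every nonsingular Bernoulli shift satisfies
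$$\sum_{i\in\mathbb Z}d(\rho_i,\rho_{i+1})^2<\infty. \tag{1}$$

Second, if $\rho$ has limit $p$ and $f$ is a bounded local function, then
$$\frac1N\sum_{i=0}^{N-1}f(T^ix)\longrightarrow\int f\,dp^{\mathbb Z}\qquad\text{for $\rho$-a.e. }x. \tag{2}$$
Indeed, suppose $f$ depends on $r$ consecutive coordinates. The terms with $i$ in a fixed residue class modulo $r$ are independent and uniformly bounded, and their means tend to $\int f\,dp^{\mathbb Z}$. Apply the strong law to each class.

## 3. Proof of Theorem 2

Since $\rho\not\sim p^{\mathbb Z}$, the alphabet contains two distinct letters $a,b$, and Kakutani's theorem gives $\rho\perp p^{\mathbb Z}$.

### Step 1. Split the input into a skeleton and fair coins

Consider the words
$$u=aa\,ab\,bb,\qquad v=aa\,ba\,bb .$$
Every nonempty proper prefix of either word has more $a$'s than $b$'s, and every nonempty proper suffix has fewer. Hence occurrences of these words at different positions never overlap.

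For $x\in A^{\mathbb Z}$, let $M(x)$ be the set of positions at which $u$ or $v$ begins. For $i\in M(x)$, define the *coin* $\xi_i$ to be $0$ if the word is $u$ and $1$ if it is $v$. The *skeleton* $y=\sigma(x)$ is obtained by replacing every occurrence of $v$ by $u$. The map $\sigma$ commutes with $T$, and each coordinate of $\sigma(x)$ is a local function of $x$.

Switching any collection of occurrences between $u$ and $v$ leaves $M$ unchanged, since a new occurrence would have to overlap one of the switched ones. So $M(x)=M(y)$, and the sequences with skeleton $y$ correspond bijectively to the coin values $\xi\in\{0,1\}^{M(y)}$. Let $K_y$ be the probability measure on these sequences under which the coins are independent and fair. Put
$$\mu=\sigma_*\rho,\qquad \nu=\sigma_*p^{\mathbb Z}.$$
We claim that
$$\rho\sim\tilde\rho:=\int K_y\,d\mu(y)\qquad\text{and}\qquad p^{\mathbb Z}=\int K_y\,d\nu(y). \tag{3}$$

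Let $\alpha_i$ and $\beta_i$ be the $\rho$-probabilities that $u$ and $v$, respectively, begin at $i$. Both are positive. The event $\{i\in M\}$ depends only on the coordinates in $[i,i+5]$. On this event, the skeleton and all coins other than $\xi_i$ are functions of the coordinates outside $[i,i+5]$. So, given the skeleton and the other coins, $\xi_i$ has law
$$\lambda_i=\Big(\frac{\alpha_i}{\alpha_i+\beta_i},\frac{\beta_i}{\alpha_i+\beta_i}\Big).$$
Thus, given $y$, the coins are independent with laws $\lambda_i$. The same argument applies to $p^{\mathbb Z}$, under which $u$ and $v$ are equally likely. This proves the second half of (3).

Let $\lambda=(\frac12,\frac12)$. Since $\sqrt{1/2}$ lies between $\sqrt{\lambda_i(0)}$ and $\sqrt{\lambda_i(1)}$,
$$(\alpha_i+\beta_i)\,d(\lambda_i,\lambda)^2\le\big(\sqrt{\alpha_i}-\sqrt{\beta_i}\big)^2 .$$
Write $s=\sqrt{\rho_{i+2}}$ and $t=\sqrt{\rho_{i+3}}$. The words $u,v$ differ only in their two middle letters, so by Cauchy–Schwarz,
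$$
\begin{aligned}
\big|\sqrt{\alpha_i}-\sqrt{\beta_i}\big|&\le|s(a)t(b)-s(b)t(a)|\\
&=\big|s(a)\big(t(b)-s(b)\big)-s(b)\big(t(a)-s(a)\big)\big|\le d(\rho_{i+2},\rho_{i+3}).
\end{aligned}
$$
By (1), therefore,
$$\int\sum_{i\in M(y)}d(\lambda_i,\lambda)^2\,d\mu(y)=\sum_{i\in\mathbb Z}(\alpha_i+\beta_i)\,d(\lambda_i,\lambda)^2<\infty .$$
Kakutani's theorem now shows that, for $\mu$-a.e. $y$, the conditional law of $\rho$ given $y$ is equivalent to $K_y$. This proves (3).

### Step 2. Let every site make infinitely many requests

Take a Borel set $E$ with $\rho(E)=1$ and $p^{\mathbb Z}(E)=0$. By (3), $K_y(E)=1$ for $\mu$-a.e. $y$, whereas $K_y(E)=0$ for $\nu$-a.e. $y$. Hence $\mu\perp\nu$.

For $k\ge1$, let $D_k$ be the cylinder of sequences in which the word $u\,b^k\,u$ begins at position $0$. These cylinders are pairwise disjoint. Each has $\nu(D_k)>0$, because $\sigma(D_k)\subset D_k$. If $T^my\in D_k$, then $m\in M(y)$, so there is a coin at $m$.

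Every Borel set can be approximated in $(\mu+\nu)$-measure by local sets. Since $\mu\perp\nu$, we can therefore choose local sets $C_k$ with
$$\mu(C_k)>1-2^{-k}\qquad\text{and}\qquad\nu(C_k)<\nu(D_k). \tag{4}$$

Call $(n,k)$ a *request of site $n$* if $T^ny\in C_k$. By Borel–Cantelli, $\mu$-a.e. $y$ lies in all but finitely many $C_k$. Since $T_*\mu\sim\mu$, the same holds for $T^ny$, for every $n\in\mathbb Z$. So, almost surely, every site makes infinitely many requests.

### Step 3. Give every request its own coin

For $m\ge n$, put
$$S_k(n,m)=\sum_{i=n}^{m}\big(\mathbf 1_{C_k}-\mathbf 1_{D_k}\big)(T^iy).$$
Apply (2) to $(\mathbf 1_{C_k}-\mathbf 1_{D_k})\circ\sigma$, whose $p^{\mathbb Z}$-integral is negative by (4). For $\mu$-a.e. $y$ and all $n,k$, we obtain $S_k(n,m)\to-\infty$ as $m\to\infty$.

If $(n,k)$ is a request, then $S_k(n,n)\ge0$. The increments are at least $-1$, so we may define
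$$m(n,k)=\min\{m\ge n:\ S_k(n,m)=0\}.$$
At $m=m(n,k)$ we have $T^my\in D_k$: either $m=n$ and the two indicators cancel, or the sum has just dropped from $1$ to $0$. So there is a coin at $m(n,k)$, and we give it to the request $(n,k)$.

No coin is given twice. Suppose that $m(n,k)=m(n',k')=m$. Then $k=k'$, because the sets $D_k$ are disjoint. If $n<n'$, then $n\le n'-1<m$ and
$$S_k(n,n'-1)=S_k(n,m)-S_k(n',m)=0,$$
contradicting the minimality of $m(n,k)$. By symmetry, $n=n'$.

### Step 4. Read off the output

Let $(n,k_1),(n,k_2),\dots$ be the requests of site $n$, with $k_1<k_2<\cdots$, and set
$$U_n=\sum_{j\ge1}2^{-j}\,\xi_{m(n,k_j)} .$$
The assignment of coins to requests is injective and depends only on $y$. Under $K_y$ the coins are independent and fair. So for $\mu$-a.e. $y$, the variables $U_n$ are independent and uniform on $[0,1]$ under $K_y$. The same is then true under $\tilde\rho$.

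Choose disjoint open intervals $J_c\subset(0,1)$ of lengths $q(c)$, and put $\phi(x)_n=c$ when $U_n\in J_c$. Then $\phi_*\tilde\rho=q^{\mathbb Z}$. By (3), $\phi$ is defined $\rho$-almost everywhere and $\phi_*\rho\sim q^{\mathbb Z}$. Every site follows the same rule, so $\phi$ commutes with $T$.

Finally, $\phi(x)_0$ is computed by the following procedure. For $k=1,2,\dots$, test whether $y\in C_k$. If so, scan to the right to find $m(0,k)$, and read the coin there. Stop with output $c$ as soon as the digits read so far force $U_0\in J_c$. This procedure stops $\rho$-almost surely, having examined finitely many coordinates of $x$. The set of inputs on which it stops with output $c$ is a union of cylinders. Hence $\phi$ is finitary. ∎

This completes the proofs of Theorems 1 and 2 and Corollary 3.

## 4. The entropy upper bound

Nothing above depends on this section.

Theorem 1.4 of [KS24] states that every finitary i.i.d. factor $q^{\mathbb Z}$ of a nonsingular Bernoulli shift with limiting measure $p$ satisfies $H(q)\le H(p)$. With the definition of finitary given there, which is the one used here, this is false. Take $A=\{0,1\}$ and
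$$\rho_i(0)=\frac12+\frac1{6\sqrt i}\quad(i\ge1),\qquad \rho_i(0)=\frac12\quad(i\le0).$$
This is a case of [KS24, Example 1.8]. The marginals tend to $p=(\frac12,\frac12)$ in both directions. By Kakutani's theorem, $\rho$ is nonsingular and $\rho\perp p^{\mathbb Z}$. By Theorem 2, the uniform i.i.d. process on three letters is a finitary factor of $\rho$.

This shift is conservative [VW]. So the example also settles the question in [KS24] of whether a conservative shift can have an i.i.d. factor of entropy greater than $H(p)$.

**The gap.** It lies in [KS24, Lemma 4.2]. That lemma lists the cylinders on which the output at $0$ is decided and keeps finitely many of them. It asserts that the rest of the space, called $C_\emptyset$ there, is small for a second measure, which in this application is $p^{\mathbb Z}$. The proof establishes this only for the union of the discarded cylinders. The two sets differ by the set on which the output is never decided. That set is $\rho$-null, but it need not be $p^{\mathbb Z}$-null.

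Our procedure exhibits this behaviour. It can stop only if $\sigma(x)\in\bigcup_kC_k$. By (4), this event has $\rho$-probability $1$, while its $p^{\mathbb Z}$-probability is at most $\sum_k\nu(C_k)<\sum_k\nu(D_k)\le1$.

The proofs of Theorem 1.3 and Proposition 1.9 in [KS24] rely on the same lemma. I make no claim about the truth of those two statements.

The bound does hold if the code also stops almost surely under $p^{\mathbb Z}$.

**Proposition 4.** *Let $\rho$ be a nonsingular Bernoulli shift with limit $p$, and let $\phi$ be a finitary factor map from $\rho$ to $q^{\mathbb Z}$. For each output letter $c$, let $O_c$ be an open set that agrees with $\{x:\phi(x)_0=c\}$ up to a $\rho$-null set. If $p^{\mathbb Z}\big(\bigcup_cO_c\big)=1$, then $H(q)\le H(p)$.*

*Proof.* The sets $O_c$ are disjoint, because $\rho$ gives positive measure to every cylinder. For an output word $w=w_0\cdots w_{\ell-1}$, let $[w]$ be its cylinder and put $O_w=\bigcap_{j<\ell}T^{-j}O_{w_j}$.

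For every local set $C$ we have $\rho(T^{-n}C)\to p^{\mathbb Z}(C)$ as $n\to\infty$. The open set $O_w$ is an increasing union of local sets, so
$$p^{\mathbb Z}(O_w)\le\liminf_{n\to\infty}\rho(T^{-n}O_w)=\liminf_{n\to\infty}(\phi_*\rho)(T^{-n}[w])=q^{\mathbb Z}([w]).$$
The last equality holds because $q^{\mathbb Z}$ is mixing and $\phi_*\rho\ll q^{\mathbb Z}$.

Summed over all words of length $\ell$, both ends of this inequality give $1$. Hence equality holds for every $w$. The rule "output $c$ at site $n$ if $T^nx\in O_c$" is therefore a measure-preserving factor map from $p^{\mathbb Z}$ to $q^{\mathbb Z}$. Kolmogorov–Sinai entropy does not increase under such maps, so $H(q)\le H(p)$. ∎

**Remark (dissipative systems).** The separate, non-finitary result [KS24, Theorem 1.1] also has a direct proof. It says that a totally dissipative automorphism $R$ of a non-atomic standard measure space $(\Omega,\eta)$ has every nonsingular automorphism $R'$ of a standard measure space $(\Omega',\eta')$ as a factor. Write $\Omega=\bigsqcup_nR^nW$ up to a null set. After passing to equivalent measures, $\eta|_W$ and $\eta'$ are probability measures. Since $\eta|_W$ is non-atomic, some measurable $f:W\to\Omega'$ takes it to $\eta'$. The map $R^nw\mapsto(R')^nf(w)$ is equivariant and takes each $\eta|_{R^nW}$ to a measure equivalent to $\eta'$, so it is a factor map.
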